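\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\PP}{\mathbb P}
\newcommand{\sur}{\operatorname{sur}}
\newcommand{\Bad}{\operatorname{Bad}}

\begin{document}

\title{Universality for spanning trees of unbounded degree in randomly perturbed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $2\le\Delta\le cn/\log n$ we determine, up to a constant factor, how many random edges must be added to an $n$-vertex graph of minimum degree $\alpha n$ to create all spanning trees of maximum degree at most~$\Delta$. Joos and Kim found the answer for a single tree when $\Delta$ is at least a fixed power of~$n$. We settle the remaining range, where the behaviour changes: for $\Delta\le e^{\sqrt{\log n}}$ the answer is $\Theta(n\Delta/\log\Delta)$. Over the whole range, containing all the trees simultaneously costs only a constant factor more than containing the hardest one.
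\end{abstract}

\maketitle

\section{Introduction}

Let $\cT(n,\Delta)$ be the family of $n$-vertex trees with maximum degree at most~$\Delta$, and call a graph \emph{$\cT(n,\Delta)$-universal} if it contains all of them. One way to force universality is by a minimum degree condition. Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} proved that minimum degree $(1/2+\gamma)n$ suffices whenever $\Delta\le c(\gamma)n/\log n$. The constant $1/2$ is needed for connectivity, and the bound on $\Delta$ is needed because a dense random graph has no dominating set of size $o(\log n)$.

Another way is by randomness. For fixed $\Delta$, the binomial random graph $G(n,p)$ asymptotically almost surely (a.a.s.) contains all almost spanning trees of maximum degree $\Delta$ once $np$ is a large constant, by a theorem of Alon, Krivelevich and Sudakov~\cite{AKS}. Montgomery~\cite{M} showed that it is a.a.s.\ $\cT(n,\Delta)$-universal once $np$ is a large multiple of $\log n$.

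The \emph{randomly perturbed graph} $G_\alpha\cup G(n,p)$ of Bohman, Frieze and Martin~\cite{BFM} combines the two. Here $\alpha>0$ is fixed and $G_\alpha$ is any $n$-vertex graph with $\delta(G_\alpha)\ge\alpha n$. For fixed $\Delta$, Krivelevich, Kwan and Sudakov~\cite{KKS} proved that a given tree from $\cT(n,\Delta)$ a.a.s.\ appears when $np\ge D(\alpha,\Delta)$. B\"ottcher, Han, Kohayakawa, Montgomery, Parczyk and Person~\cite{BHKMPP} strengthened this to universality. At the other end of the range, Joos and Kim~\cite{JK} treated a given tree with $n^{1/(k+1)}<\Delta\le\min\{n^{1/k},cn/\log n\}$, for fixed~$k$. They showed that the required value of $np$ has order $\max\{n^{1/(k+1)},\Delta^{k+1}/n\}$.

These results leave two questions open. What is the threshold when $\Delta$ is unbounded but $\Delta=n^{o(1)}$? And what is the threshold for universality when $\Delta$ is unbounded? We answer both. For $2\le\Delta<n$, let $k$ be the integer with $\Delta^k\le n<\Delta^{k+1}$, and put
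\[
D^*=D^*(n,\Delta)=
\begin{cases}
\dfrac{\Delta}{\log\Delta}&\text{if }\Delta\le e^{\sqrt{\log n}},\\[3mm]
\dfrac1k\max\Big\{n^{1/(k+1)},\dfrac{\Delta^{k+1}}{n}\Big\}&\text{if }\Delta>e^{\sqrt{\log n}}.
\end{cases}
\]

\begin{thm}\label{thm:main}
For every $0<\alpha<1/2$ there is a constant $C$ such that the following holds whenever $2\le\Delta=\Delta(n)\le n/(C\log n)$.
\begin{enumerate}[label=\upshape(\roman*)]
\item If $np\ge CD^*$ and $G_\alpha$ is an $n$-vertex graph with $\delta(G_\alpha)\ge\alpha n$, then $G_\alpha\cup G(n,p)$ is a.a.s.\ $\cT(n,\Delta)$-universal.
\item If $np\le D^*/C$, then there are such a graph $G_\alpha$ and a tree $T\in\cT(n,\Delta)$ for which a.a.s.\ $T\not\subseteq G_\alpha\cup G(n,p)$.
\end{enumerate}
\end{thm}

For fixed $k$ this recovers the theorem of Joos and Kim and extends it to universality. For fixed~$\Delta$ it shows that the best constant $D(\alpha,\Delta)$ in~\cite{KKS} and in~\cite{BHKMPP} is $\Theta_\alpha(\Delta/\log\Delta)$. In particular, the degrees of the random graph may be much smaller than those of the tree, so one cannot embed most of the tree into $G(n,p)$ alone.

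Part (i) follows from a deterministic statement, Theorem~\ref{thm:tech}, together with a separate argument for trees with few leaves. Both rest on the main idea of~\cite{BHKMPP}, which develops the reservoir sets of~\cite{BMPP}. One fixes a pseudorandom host and embeds part of the tree at random, so that every host vertex has a reservoir of tree vertices that can be switched onto it. We also use the decomposition of $G_\alpha$ into unbalanced regular pairs from~\cite{KKS}, a split into light and heavy leaves as in~\cite{JK}, and the extension method of Friedman and Pippenger~\cite{FP} and Haxell~\cite{H}. The new ingredients are a way of cutting a tree into very unbalanced pieces, a random embedding that produces reservoirs for unbounded degrees, and the lower bound $\Delta/\log\Delta$.

The method of~\cite{BHKMPP} has also been applied to graphs of maximum degree two by Parczyk~\cite{P}, and its result was extended to dense graphs without large bipartite holes in~\cite{HHPWWY}. For recent work on tree universality in $G(n,p)$ itself, see~\cite{CLZ}.

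\section{Notation, main technical result, and proof overview}

Logarithms are natural, and we ignore rounding where it does not matter. We write $a\ll b$ if $a$ is sufficiently small in terms of $b$. The set $N_G(X)$ is the union of the neighbourhoods of the vertices of~$X$. If edges are deleted from a rooted tree, each component is rooted at its \emph{top}, the vertex nearest the original root, and \emph{depth} is measured from there. For a nonnegative function $w$ we write $w(X)=\sum_{x\in X}w(x)$, and $\|w\|$ for its total weight.

Let $V$ be a set of $n$ vertices, let $\cS$ be a family of subsets of $V$, and let $p=D/n$. A graph $G$ on $V$ is a \emph{$(D,\tau,\cS)$-graph} if the following hold.
\begin{enumerate}[label=(G\arabic*)]
\item $|N_G(X)\cap S|\ge(1-e^{-p|X|})|S|-\tau n$ for all $S\in\cS$ and all $X\subseteq V$ with $|X|\le n/\sqrt D$.
\item Any two disjoint sets $X,Y$ with $p|X||Y|\ge2n$ are joined by an edge.
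\item For each $S\in\cS$, at most $n/D^{10}$ vertices have more than $p|S|+\tau D$ neighbours in~$S$.
\end{enumerate}

\begin{thm}[Main technical result]\label{thm:tech}
For all $\alpha,\beta>0$ there are $\tau>0$ and $K$ such that the following holds for every sufficiently large $C$ and all large~$n$. Let $G_\alpha$ be an $n$-vertex graph with $\delta(G_\alpha)\ge\alpha n$. Then there is a family $\cS$ of at most $4n$ vertex sets with the following property. If $K\le\Delta\le n/(C\log n)$, $D=CD^*$, and $G$ is a $(D,\tau,\cS)$-graph, then $G_\alpha\cup G$ contains every tree in $\cT(n,\Delta)$ that has at least $\beta n+1$ leaves.
\end{thm}

\subsection{Proof overview}
We partition $G_\alpha$ into regular pairs of clusters, and decide in advance which cluster receives each vertex of~$T$. Some edges of $T$, forming a forest $F$, will be embedded into $G$ and may join any two clusters. All other edges must lie within a pair. A vertex can afford only a small multiple of $D$ edges in~$F$.

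The two clusters of a pair may have different sizes. We therefore need almost every component of $T-F$ to have one colour class much larger than the other, so that we can send most of the component to any cluster we like. We obtain this by greedily cutting off the largest branches at each vertex. Suppose that a remaining component has many vertices at each of the depths $j$ and $j+1$. The paths to the deeper vertices then have typical branching at most about $\Delta^{j/(j+1)}$, and they should have been cut if $D\gg\Delta^{j/(j+1)}/j$. The maximum of this expression over $j$ has order $\Delta/\log\Delta$.

The embedding has three phases. First we embed an initial part of $T$, placing a small set of special vertices at random. This gives each host vertex $v$ a reservoir $B(v)$ of leaves whose parents are adjacent to~$v$. Next we embed everything except a linear set $R$ of leaves. Finally we match $R$ to the unused vertices. Any leaf in $B(v)$ can be switched onto $v$, and Hall's theorem lets us make all these switches at once.

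\section{Auxiliary lemmas}

\subsection{Partitioning the dense graph}
The following is a variant of a lemma from~\cite{KKS}.

\begin{lem}\label{lem:reg}
For every $\alpha>0$ there are $\delta>0$ and $\kappa\ge1$, and for every $\eps>0$ there is $Q_0$, such that the following holds for large~$n$. Every $G_\alpha$ has a vertex partition into clusters $V_1,\dots,V_Q$, with $Q\le Q_0$, arranged in pairs $\{V_j,V_{j'}\}$, such that for each $j$:
\begin{enumerate}[label=\upshape(\alph*)]
\item $n/(\kappa Q)\le|V_j|\le\kappa n/Q$;
\item every vertex of $V_j$ has at least $\delta|V_{j'}|$ neighbours in $V_{j'}$;
\item for some $d_j=d_{j'}\in[\delta,1]$, all $X\subseteq V_j$ and $Y\subseteq V_{j'}$ satisfy $|e(X,Y)-d_j|X||Y||\le\eps|V_j||V_{j'}|$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply the degree form of the regularity lemma~\cite{KS} with parameter $\eps'\ll\eps,\alpha$ and density $\alpha/4$. This gives sets $U_1,\dots,U_q$ of equal size $u$, and a reduced graph of minimum degree at least $\alpha q/2$. Let $s=\lceil2/\alpha\rceil$. Greedily choose a neighbour $f(i)$ of each $i$ so that no index is chosen more than $s$ times. Split $U_i$ into $1+|f^{-1}(i)|$ equal parts, and for each $i$ pair one part of $U_i$ with one part of $U_{f(i)}$. This gives $Q=2q$ parts.

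From each part remove the at most $\eps'u$ vertices that are adjacent to less than an $\alpha/8$ fraction of the partner. Now at most $3\eps'n$ vertices lie in no part. Each of them has at least $\alpha u/8$ neighbours in each of at least $\alpha q/4$ parts, and we add it to the partner of such a part. This can be done greedily so that each part gains $O(\eps'u/\alpha)$ vertices. The lemma follows with $\delta=\alpha/20$ and $\kappa=2s+2$.
\end{proof}

From here to the end of Section~\ref{sec:tech} we work in the setting of Theorem~\ref{thm:tech}. Take $\delta$ and $\kappa$ from Lemma~\ref{lem:reg}, put $\rho=1/(20\kappa)$, and choose
\[
1/C\ll1/K\ll\tau\ll1/Q_0\ll\eps\ll\xi\ll\zeta\ll\beta,\delta,\rho .
\]
Let $m=\lceil KD^*\rceil$ if this is less than $\tau^2\Delta$, and let $m=\Delta$ otherwise. The definition of $D^*$ gives $\sqrt\Delta/3\le D^*\le\Delta$, and hence
\begin{equation}\label{eq:m}
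\max\{K,\sqrt\Delta\}\le m\le\Delta\le D^2,\qquad m\le D/\sqrt C,\qquad p\le1/\log n .
\end{equation}

We write $N(v)$ for the neighbourhood of $v$ in $G_\alpha$. Fix a partition as in Lemma~\ref{lem:reg}. Fix also sets $Z_j\subseteq V_j$ of size $\zeta|V_j|$ in which every vertex of $V_{j'}$ has at least $\delta|Z_j|/2$ neighbours; random subsets have this property. Put $W_j=V_j\setminus Z_j$.

For $v\in V_j$ let $f_v$ be the function $1_{N(v)}-d_j$ on $V_{j'}$. For $f\colon V_{j'}\to[-1,1]$ let
\[
\Bad(f)=\{x\in Z_j:|\langle f_x,f\rangle|>\sqrt\eps\,|V_{j'}|\}.
\]
By (c) we have $|\sum_{x\in X}\langle f_x,f\rangle|\le2\eps|V_j||V_{j'}|$ for every $X\subseteq V_j$, and so $|\Bad(f)|\le4\sqrt\eps\,|V_j|$. The family $\cS$ consists of all the sets $W_j$ and $Z_j$ and, for each $j$ and each $v\in V_j$, the sets
\[
S^1_v=\Bad(f_v),\qquad S^2_v=\Bad\big(1_{N(v)\cap Z_{j'}}\big),\qquad S^3_v=Z_{j'}\setminus N(v).
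\]

\subsection{Tree partitioning lemmas}
All rooted forests below have fewer than $\Delta$ children at each vertex, so each component has at most $\Delta^j$ vertices of depth at most~$j$. A \emph{round of cuts} deletes, at each vertex, the edges to at most $m$ of its children.

\begin{lem}\label{lem:cut}
Let $S$ be a set of vertices in a rooted forest and let $\lambda>0$. There is a round of cuts after which all but at most $\lambda|S|$ vertices $v\in S$ are \emph{good}. This means that either $v$ is a top, or $v$ has depth $j\ge1$ in a component $J$ and
\begin{equation}\label{eq:good}
(\lambda jm)^j\le|J\cap S|\qquad\text{and}\qquad\lambda jm\le\Delta .
\end{equation}
\end{lem}

\begin{proof}
Work from the leaves upwards. Let $\sigma(u)$ count the vertices of $S$ among $u$ and the descendants that remain attached to it. At $u$, cut off the $m$ children with largest $\sigma$, or all children if there are fewer. Let $\sigma^*(u)$ be the largest value of $\sigma$ on the remaining children, or $0$ if there are none. The children that are cut off are the tops of distinct components, so $m\sum_u\sigma^*(u)\le|S|$.

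For $v\in S$ let $\phi(v)$ be the sum of $\sigma^*(u)/\sigma(u)$ over the proper ancestors $u$ of $v$ in its component. Then $\sum_{v\in S}\phi(v)\le\sum_u\sigma^*(u)$, so all but at most $\lambda|S|$ vertices have $\phi(v)\le1/(\lambda m)$.

Let $u_0,\dots,u_j=v$ be the path from the top of $J$ to such a vertex, with $j\ge1$. The term of $\phi(v)$ at $u_{i-1}$ is at least $\sigma(u_i)/\sigma(u_{i-1})$, and the product of these ratios is at least $1/|J\cap S|$. By the AM--GM inequality, $\phi(v)\ge j|J\cap S|^{-1/j}$. Each term is also at least $1/\Delta$, so $\phi(v)\ge j/\Delta$.
\end{proof}

Call a tree \emph{lopsided} if its colour classes have sizes $a$ and $b$ with $a\le\sqrt\tau\,b$. A single vertex is lopsided. Call a tree \emph{small} if it has at most $2n/\Delta$ vertices.

\begin{lem}\label{lem:lop}
Suppose that $m<\tau^2\Delta$, and consider a rooted forest on $n$ vertices.
\begin{enumerate}[label=\upshape(\alph*)]
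\item Let $P$ be a set of at most $n/m$ vertices. There are a round of cuts and a set $P_0\subseteq P$ with $|P_0|\ge|P|/2$ such that every resulting component contains at most $n/\Delta$ vertices of~$P_0$.
\item After two suitable rounds of cuts, we can label some components, with at most $3\sqrt\tau\,n$ vertices in total, as \emph{junk} so that the following holds. Every other component $J$ is lopsided, and either $J$ is small or the small non-junk components together have at least $|J|/\tau$ vertices.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\lambda=\tau^2$, and note that $m\ge KD^*$. We first derive three facts about a depth $j\ge1$ that satisfies~\eqref{eq:good}:
\begin{equation}\label{eq:facts}
j\le k;\qquad j=k\text{ implies }|S|>n/m\text{ and }km\ge K\Delta^{k+1}/n;\qquad(\lambda jm)^j\ge2\Delta^{j-1}/\tau .
\end{equation}

Suppose that $\Delta\le e^{\sqrt{\log n}}$. Then $k$ is large and $\log\Delta<k+1$, so $j\le\log\Delta/(\lambda K)<k$. With $\mu=\lambda K/\log\Delta$ we have
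\[
(\lambda jm)^j\ge\Delta^j(j\mu)^j\ge\Delta^je^{-1/\mu}\ge\Delta^{j-1/2}.
\]
This proves~\eqref{eq:facts} in this range.

Suppose next that $\Delta>e^{\sqrt{\log n}}$. Then $k<\log\Delta$ and $km\ge K\max\{n^{1/(k+1)},\Delta^{k+1}/n\}$. If $j>k$, then $(\lambda jm)^j>n$, which is impossible. If $j=k$, then $m|S|\ge m(\lambda km)^k\ge(\lambda K)^kn/k>n$. Finally,
\[
(\lambda jm)^j\ge\lambda K\,(j/k)^j\,\Delta^{(k+1-j)/(k+1)}\,\Delta^{j-1}\ge\lambda K\Delta^{j-1},
\]
because $(j/k)^j\ge e^{j-k}$ and $\Delta^{(k+1-j)/(k+1)}\ge e^{k-j}$. So~\eqref{eq:facts} holds here too.

For (a), apply Lemma~\ref{lem:cut} with $S=P$, and let $P_0$ be the set of good vertices. By~\eqref{eq:facts} they have depth at most $k-1$, so each component contains at most $\Delta^{k-1}\le n/\Delta$ of them.

For (b), apply Lemma~\ref{lem:cut} with $S$ the whole vertex set. Label a component $J$ as junk if more than $\tau|J|/2$ of its vertices are not good. Such components have at most $2\tau n$ vertices in total. Let $J$ be any other component with $|J|>1$, and let $j=j(J)\ge1$ be the largest depth of a good vertex in~$J$. By~\eqref{eq:good} and~\eqref{eq:facts}, at most $\Delta^{j-1}\le\tau|J|/2$ vertices of $J$ have smaller depth. Hence all but at most $\tau|J|$ vertices of $J$ have depth exactly~$j$. So $J$ is lopsided and $|J|\le2\Delta^j$. In particular, $J$ is small if $j<k$.

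The second round acts only on the non-junk components with $j(J)=k$, and we are done if there are none. Put $\theta=m/\Delta$ and $\vartheta=\min\{1,k\theta\}$. For such a component, \eqref{eq:good} and~\eqref{eq:facts} give $k\theta\le1/\lambda$ and
\begin{equation}\label{eq:size}
|J|\le2\Delta^k\le\frac{2k\theta n}{K}\le\frac{2\vartheta n}{\lambda K}\le\frac{\tau\vartheta n}3 .
\end{equation}
Give weight $1$ to the vertices of $J$ at depth $k$, and weight $-1/\sqrt\tau$ to all others. Then $J$ has weight at least $0.9|J|$. For $i=0,\dots,k-1$ in turn, consider each vertex of depth $i$ that is still attached to the top. Cut off the $m$ heaviest branches of positive weight below it, or all such branches if there are fewer.

Since vertices of depth at most $i$ have negative weight, each of these $k$ steps reduces the weight of the top piece to at most $1-\theta$ times its previous value. The branches that are cut off therefore have total weight, and so total size, at least $0.9(1-(1-\theta)^k)|J|\ge\vartheta|J|/2$. Each branch has positive weight, so it is lopsided and has at most $2\Delta^{k-1}$ vertices. Thus each branch is small.

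The top piece is lopsided if its weight is nonnegative. Otherwise it has at most $2\sqrt\tau|J|$ vertices, and we label it as junk. In total at most $3\sqrt\tau\,n$ vertices now lie in junk components. The small non-junk components have at least $(1-2\tau)\vartheta n/2\ge\vartheta n/3$ vertices, and~\eqref{eq:size} completes the proof.
\end{proof}

Given a set $F$ of edges of a rooted tree, call a non-root vertex a \emph{sparse child} if the edge to its parent is in $F$, and a \emph{dense child} otherwise. Given a set $R$ of leaves, let $r(x)$ be the number of children of $x$ in~$R$. The next lemma assigns the vertices of $T$ to clusters. It also selects the weights $w_1$ and $w_2$ from which the reservoirs will be built.

\begin{lem}\label{lem:assign}
Let $T\in\cT(n,\Delta)$ be rooted at a leaf and have at least $\beta n$ other leaves. There are a set $F\subseteq E(T)$, a map $h\colon V(T)\to[Q]$, a set $R$ of non-root leaves, and functions $w_1,w_2$ with $0\le w_1,w_2\le r$, such that the following hold.
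\begin{enumerate}[label=\upshape(A\arabic*)]
\item Every vertex has at most $14m$ sparse children. Every vertex with a dense child has more than $m$ children.
\item $|h^{-1}(j)|=|V_j|$ for all $j$, and $h(u)=h(x)'$ whenever $u$ is a dense child of $x$.
\item Each $h^{-1}(j)$ contains at least $\rho\beta n/(5Q)$ leaves of $R$, and $w_i(h^{-1}(j))\ge\rho\|w_i\|/Q$ for $i=1,2$.
\item The supports of $w_1$ and $w_2$ have at most $\tau n$ vertices in total, and $\|w_1\|\ge\frac{\tau n}{2\Delta}\max w_1>0$.
\item Either $w_1$ is supported on sparse children and $w_2=0$; or $w_2$ is supported on sparse children, $\|w_2\|\ge\beta mn/(4\Delta)$, $\Delta\le\sqrt n$ and $mn\ge K\Delta^3/2$.
\item One of the following holds.
\begin{itemize}
\item[\upshape(H)] All leaves of $R$ are dense children, and $\|w_1\|\ge\beta n/5$.
\item[\upshape(L)] For some $y\ge1$ we have $\|w_1\|\ge\tau yn/(2m)$, and at most $20\tau n$ leaves of $R$ have a parent $x$ with $r(x)>y$.
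\end{itemize}
\end{enumerate}
\end{lem}

\begin{proof}
Call a vertex \emph{heavy} if more than $10m$ of its children are leaves, and \emph{light} otherwise. We are in case (H) if at least $\beta n/2$ leaves have a heavy parent, and in case (L) otherwise. Let $\ell(x)$ be the number of leaf children of $x$ if $x$ is heavy in case (H), or light in case (L). Put $\ell(x)=0$ for all other~$x$. Then $\|\ell\|\ge\beta n/2$, and $\ell$ vanishes at the root.

Order the vertices by decreasing $\ell$. Let $P$ be the set of heavy vertices in case (H), and the set of the first $\lceil\tau n/m\rceil$ vertices in case (L). In both cases $P$ is an initial segment, $|P|\le n/m$, and $\ell>0$ on~$P$. In case (L) we also have $\ell(P)\le20\tau n$.

\emph{Choosing $F$.} We make the following cuts, and let $F$ be the set of deleted edges.
\begin{enumerate}
\item In case (H), cut off $m$ leaves from every heavy vertex. In case (L), cut off all leaves from every light vertex. This isolates at least $\beta mn/(2\Delta)$ leaves.
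\item At each vertex, cut off its first $m$ children in the order, or all children if there are fewer.
\item If $m=\Delta$, then we are in case (L) and all edges have been cut. Put $P_0=P$, and label nothing as junk. Otherwise apply Lemma~\ref{lem:lop}(a) to obtain $P_0$, and then apply Lemma~\ref{lem:lop}(b).
\end{enumerate}
This gives (A1). In case (H) each vertex loses at most $5m$ children.

\emph{Choosing $R$ and the weights.} In case (H) let $R$ consist of the leaves counted by $\ell$ that are dense children. Let $w_1$ equal $r$ on non-junk components and $0$ elsewhere. Then $r\ge\ell/2$, and so $\|w_1\|\ge\beta n/4-3\sqrt\tau\,n\ge\beta n/5$. In case (L) let $R$ consist of all leaves counted by $\ell$, and put $y=\min_Pr$ and $w_1=y1_{P_0}$. In both cases (A6) and the inequality in (A4) follow.

If $m=\Delta$ or $k=1$, then every vertex of $P$ is cut off in step~(2). For $k=1$ this is because $m\ge\sqrt n$, so that $|P|\le m$. In these cases put $w_2=0$.

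Otherwise $k\ge2$ and $m<\tau^2\Delta$. Then $\Delta\le\sqrt n$. Also $mn\ge K\Delta^3/2$, by the definition of $D^*$ if $k=2$, and because $n\ge\Delta^3$ if $k\ge3$. The children cut off in step~(2) carry at least an $m/\Delta$ fraction of $\|\ell\|$. Take a minimal set $P'$ of them with $r(P')\ge\beta mn/(4\Delta)$, and put $w_2=r1_{P'}$. As $|P'|\le\tau^2n$, we have (A4) and (A5).

\emph{Choosing $h$.} Put $w_3=1_R$ in case (L), and $w_3=0$ in case (H). We claim that no component of $T-F$ carries more than a $\sqrt\tau$ fraction of any $w_i$. For $w_1$ in case (H), non-junk components have at most $\tau n$ vertices. For $w_1$ in case (L), a component contains at most one vertex of $P_0$ if $m=\Delta$, and at most $n/\Delta\le\tau|P|$ otherwise. For $w_2$, only the top of a component can carry weight, and this is at most $\Delta$. For $w_3$, the leaves of $R$ are isolated.

To \emph{place} a component is to assign its two colour classes to the two clusters of a pair. Place each component independently with probability $2\rho$, with its top in a uniformly random cluster. Each vertex then lands in a given cluster with probability $2\rho/Q$. By Chebyshev's inequality, with probability at least $0.9$ every cluster $V_j$ receives at least a $\rho/Q$ fraction of each $w_i$, and at most $4\rho n/Q\le|V_j|/5$ non-junk vertices. By Markov's inequality, with probability at least $1-8\rho\ge0.6$ we place at most half of the vertices in small non-junk components, and at most half of the leaves isolated in step~(1).

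Fix an outcome with all these properties. It ensures (A3), where in case (H) the leaves of $R$ in $V_j$ are supplied by the $w_1$-weight in $V_{j'}$. Place the remaining junk components with more than one vertex arbitrarily. Let $e_j$ denote the room left in~$V_j$, so that now $|V_j|/2\le e_j\le|V_j|$.

We place the other components in decreasing order of size, maintaining $e_{j'}\ge\sqrt\tau\,e_j\ge0$ for all $j$ until only single vertices remain. Let the next component $J$ have class sizes $a\le\sqrt\tau\,b$, with $|J|>1$. At least $|J|/(2\tau)$ vertices are still unplaced. If $J$ is not small, this follows from Lemma~\ref{lem:lop}(b). If $J$ is small, it follows from step~(1), since $m\ge K$. So the largest value $e_j$ is at least $|J|/(2\tau Q)\ge2b$. Assign the larger class of $J$ to $V_j$ and the smaller class to $V_{j'}$. The invariant is preserved, because
\[
e_{j'}-a\ge\sqrt\tau\,(e_j-b)\qquad\text{and}\qquad e_j-b\ge e_j/2\ge e_{j'}/2 .
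\]
Finally the single vertices fill the remaining room exactly, which gives (A2).
\end{proof}

\subsection{Extendable embeddings}
We adapt the argument of~\cite{FP,H} to several target sets. The \emph{targets} are the sets $W_j$ and $Z_j$. Each target $A$ has a quota $m_A$, a size $s_A$ and a capacity $c_A$:
\begin{align*}
A=W_j:&\quad m_A=14m,&s_A&=\lceil1/(\tau p)\rceil,&c_A&=|W_j|-\rho\beta n/(10Q);\\
A=Z_j:&\quad m_A=\lceil(1-\zeta)p|Z_j|\rceil,&s_A&=\lceil\zeta/(20p)\rceil,&c_A&=\zeta^2|Z_j|/50 .
\end{align*}
By~\eqref{eq:m} we have $3\sum_As_A\le\tau n$. Moreover, (G1) gives
\begin{equation}\label{eq:exp}
|N_G(X)\cap A|>m_A|X|+c_A+\tau n\qquad\text{whenever }s_A\le|X|\le3s_A .
\end{equation}
Indeed, for $A=W_j$ the left side is at least $|A|-2\tau n$, while $m_A|X|\le\tau n$. For $A=Z_j$ we have $\zeta/20\le p|X|\le\zeta/6$. The left side is then at least $(1-\zeta/12)p|X||A|-\tau n$, which exceeds $m_A|X|$ by at least $\zeta^2|A|/25-\tau n$.

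Our embeddings will avoid a set $V_0$. A host vertex is \emph{free} if it is unused and not in~$V_0$. For a used vertex $x$, let $n_A(x)$ be the number of sparse children of its preimage that are embedded in $A$. For unused $x$ put $n_A(x)=0$. Define
\[
\sur_A(X)=|\{\text{free vertices of }N_G(X)\cap A\}|-\sum_{x\in X}\big(m_A-n_A(x)\big).
\]
A partial embedding is \emph{$A$-extendable} if $\sur_A(X)\ge0$ for all sets $X$ disjoint from $V_0$ with $|X|\le2s_A$. Using a vertex outside $A$ does not affect this property.

\begin{lem}\label{lem:ext}
There is a set $V_0$ with $|V_0|\le\tau n$ such that the empty embedding is $A$-extendable for every target $A$. If an $A$-extendable embedding uses at most $c_A$ vertices of $A$, then each of the following keeps it $A$-extendable.
\begin{enumerate}[label=\upshape(\alph*)]
\item Placing the root or a dense child on any free vertex of $A$, apart from at most $m_As_A$ exceptions.
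\item Placing a sparse child of the vertex at $x$ on any one of a certain set of at least $m_A-n_A(x)$ free vertices of $N_G(x)\cap A$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with $X_A=\emptyset$ for all targets, and let $V_0=\bigcup_AX_A$. As long as some set $X$ violates $A$-extendability of the empty embedding, add $X$ to $X_A$. Throughout, we have $|(N_G(X_A)\cap A)\setminus V_0|\le m_A|X_A|$. The first time that some $|X_A|$ reaches $s_A$, it is at most $3s_A$ and $|V_0|\le\tau n$, which contradicts~\eqref{eq:exp}. So the process ends with $|V_0|\le\tau n$.

Now consider an $A$-extendable embedding. Call a set $X$ disjoint from $V_0$ \emph{tight} if $|X|\le2s_A$ and $\sur_A(X)=0$. By~\eqref{eq:exp}, tight sets have fewer than $s_A$ elements. As $\sur_A$ is submodular, the union of two tight sets is tight. Using a free vertex $z\in A$ lowers $\sur_A(X)$ by at most one, and only if $z\in N_G(X)$.

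For (a), it suffices to avoid $N_G(Y)$, where $Y$ is the largest tight set. This excludes at most $m_A|Y|$ free vertices of~$A$. For (b), let $Y$ be the largest tight set not containing $x$. Any free $z\in(N_G(x)\cap A)\setminus N_G(Y)$ may be used, since for sets containing $x$ the loss is offset by the increase in $n_A(x)$. There are at least $m_A-n_A(x)$ such vertices, because $\sur_A(Y\cup\{x\})\ge0$.
\end{proof}

\subsection{A randomized embedding and its reservoir sets}
We use the following standard bound. Let $X$ be the sum of finitely many random variables with values in $[0,b]$, revealed one at a time. Let $Y$ be the sum of their conditional expectations given the past. Then
\begin{equation}\label{eq:conc}
\PP(X\ge2Y+s)\le e^{-s/b}\qquad\text{and}\qquad\PP(X\le Y/2-s)\le e^{-s/b}.
\end{equation}
Indeed, $e^{(X-2Y)/b}$ and $e^{(Y/2-X)/b}$ have expectation at most one, because $e^x\le1+2x$ and $e^{-x}\le1-x/2$ on $[0,1]$.

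Fix $T,F,h,R,w_1,w_2$ as in Lemma~\ref{lem:assign}. Let $\Sigma_0$ consist of the vertices that have a dense child or lie in the support of $w_1$ or~$w_2$. By (A1) and (A4), $|\Sigma_0|\le2\tau n$. Call a vertex \emph{special} if it is in $\Sigma_0$, or if it is a dense child with a descendant in~$\Sigma_0$. A vertex of the second kind is the top of a component of $(V(T),F)$ that meets $\Sigma_0$, so at most $4\tau n$ vertices are special. The root is not special.

Let $T_1$ be obtained from $T$ by deleting $R$ and every non-special dense child, together with its descendants. Then $T_1$ contains all special vertices. Given an embedding of $T_1$, the \emph{reservoir} of $v\in V_j$ is
\[
B(v)=\{u\in R:\text{the parent of $u$ is embedded in }N(v)\cap Z_{j'}\}.
\]
Put $z=\xi\kappa n/Q$ and $t=\delta^2\rho\|w_1\|/(32Q)$. By (A2) and (A3), at most $|V_j|-\rho\beta n/(5Q)\le c_{W_j}$ vertices outside $R$ are assigned to $V_j$. Also $4\tau n\le c_{Z_j}$. So the capacity condition of Lemma~\ref{lem:ext} holds whenever we use that lemma below.

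\begin{lem}\label{lem:res}
There is an embedding of $T_1$ into $(G_\alpha\cup G)-V_0$ that maps each special vertex $u$ into $Z_{h(u)}$ and each other vertex $u$ into $W_{h(u)}$, is $W_j$-extendable for every $j$, and has the following properties.
\begin{enumerate}[label=\upshape(\alph*)]
\item Let $X\subseteq h^{-1}(j)$ be a set of at least $z$ dense children of $T$, and let $U\subseteq V_j$ with $|U|\ge z$. Then the parent of some vertex of $X$ is embedded on a $G_\alpha$-neighbour of a vertex of~$U$.
\item Every set $U$ of host vertices satisfies $\big|\bigcup_{v\in U}B(v)\big|\ge\min\{|U|,t\}$.
\end{enumerate}
\end{lem}

\begin{proof}
We embed $T_1$ from the root downwards, keeping the embedding extendable for all targets. The root is placed by Lemma~\ref{lem:ext}(a). Every other non-special vertex of $T_1$ is a sparse child, and is placed by Lemma~\ref{lem:ext}(b) and (A1).

Let $u$ be special, let $x$ be the image of its parent, and let $Z=Z_{h(u)}$. If $u$ is a sparse child, choose its image uniformly among the vertices given by Lemma~\ref{lem:ext}(b). There are at least $(1-2\zeta)p|Z|$ of them. If $u$ is a dense child, choose its image uniformly among the vertices of $N(x)\cap Z$ permitted by Lemma~\ref{lem:ext}(a). At most $\zeta|Z|$ vertices of $Z$ are not free or not permitted, so there are at least $\delta|Z|/3$ choices.

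Call a sparse child \emph{unlucky for} $S\in\cS$ if the image of its parent has more than $p|S|+\tau D$ $G$-neighbours in~$S$. By (G3), at most $14mn/D^{10}\le n/D^9$ vertices are unlucky for~$S$. For $S\subseteq Z$, a special sparse child that is not unlucky for $S$ lands in $S$ with probability at most $(|S|/|Z|+\sqrt\tau)/(1-2\zeta)$. Thus, conditional on the past, a special vertex $u$ satisfies the following.
\begin{enumerate}[label=(P\arabic*)]
\item If $S$ is $S^1_v$ or $S^2_v$, and $u$ is not unlucky for $S$, then $u$ lands in $S$ with probability at most $\eps^{1/3}$.
\item Let $v\in V_j$ and $h(u)=j'$. Then $u$ lands in $N(v)$ with probability at least $\delta^2/4$, unless it is unlucky for $S^3_v$ or is a dense child whose parent landed in $S^2_v$.
\end{enumerate}
For (P1) we used that $S$ occupies at most a $4\sqrt\eps/\zeta$ fraction of any $Z_i$. For (P2) and a sparse child, we used $|S^3_v|\le(1-\delta/2)|Z|$. For (P2) and a dense child, the parent is special, and its image $x\in Z_j\setminus S^2_v$ satisfies $|N(x)\cap N(v)\cap Z|\ge\delta^2|Z|/3$.

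\emph{Proof of (a).} Fix $j$ and $x\in V_{j'}$. Weight each vertex of $h^{-1}(j')$ by its number of dense children. These weights are at most $\Delta$, and their sum is at most $|V_j|$. Apply~\eqref{eq:conc} to the weight landing in $S^1_x$. By (P1) we have $Y\le\eps^{1/3}|V_j|+\Delta n/D^9\le2\eps^{1/3}|V_j|$. So this weight is at most $5\eps^{1/3}|V_j|$, except with probability $\exp(-\eps^{1/3}|V_j|/\Delta)\le n^{-2}$. With high probability this holds for all $j$ and~$x$.

Now take $X$ and $U$ as in (a), and let $x(u)$ be the image of the parent of $u\in X$. For each $u$, all but at most $5\eps^{1/3}|V_j|$ vertices $u'\in X$ have $|\langle f_{x(u)},f_{x(u')}\rangle|\le\sqrt\eps\,|V_j|$. Hence
\[
\Big\|\sum_{u\in X}f_{x(u)}\Big\|_2^2\le6\eps^{1/3}|V_j|^3 .
\]
If no $x(u)$ had a neighbour in $U$, the left side would be at least $|U|(\delta|X|)^2\ge\delta^2\xi^3|V_j|^3$. This is impossible, as $\eps\ll\xi$.

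\emph{Proof of (b).} Fix $v\in V_j$ and a nonzero $w\in\{w_1,w_2\}$, and let $\omega=w(h^{-1}(j'))\ge\rho\|w\|/Q$. By (A4), (A5) and~\eqref{eq:m}, we have $\omega\ge n/D^3$ and
\[
\frac{\|w\|}{\max w}\ge\min\Big\{\frac{\tau n}{2\Delta},\frac{\beta n^{1/4}}4\Big\}\ge\frac{2\log n}{\tau}.
\]
Say that $v$ is \emph{hidden from $w$} if the dense children in $h^{-1}(j')$ whose parents land in $S^2_v$ have $w$-weight more than $\omega/4$. The vertices unlucky for $S^3_v$ have weight at most $\Delta n/D^9\le\omega/4$.

Apply~\eqref{eq:conc} to the weight landing in $N(v)\cap Z_{j'}$, with $s=\delta^2\omega/32$. If $v$ is not hidden, then $Y\ge\delta^2\omega/8$ by (P2). Since $w\le r$, with probability at least $1-n^{-2}$ either $v$ is hidden from $w$ or
\begin{equation}\label{eq:B}
|B(v)|\ge\delta^2\rho\|w\|/(32Q).
\end{equation}
With high probability this holds for all $v$ and~$w$. No vertex is hidden from a weight supported on sparse children. This proves (b) under the first alternative of (A5).

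Under the second alternative, \eqref{eq:B} with $w=w_2$ gives $|B(v)|\ge\tau K\Delta^2\ge2\Delta^2/\tau^2$ for every~$v$. It remains to count the vertices hidden from $w=w_1$. Weight each vertex of $h^{-1}(j)$ by the total $w_1$-weight of its dense children, which is at most $\Delta\max w_1$. Apply~\eqref{eq:conc} to the weight landing in $S^2_v$, with $s=\omega/8$. By (P1) we have $Y\le\eps^{1/3}\omega+\Delta^2n/D^9\le\omega/16$. So, using (A4), $v$ is hidden with probability at most
\[
\exp\Big(-\frac{\omega}{8\Delta\max w_1}\Big)\le\frac{8\Delta\max w_1}{\omega}\le\frac{\Delta^2}{\tau^2n}.
\]
With probability at least $1/2$, at most $2\Delta^2/\tau^2$ vertices are hidden. A nonempty set $U$ then either contains a vertex with $|B(v)|\ge t$, or has $|U|\le2\Delta^2/\tau^2\le|B(v)|$ for each $v\in U$. Thus (a) and (b) hold together with positive probability.
\end{proof}

\section{Main technical result}\label{sec:tech}

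\begin{proof}[Proof of Theorem~\ref{thm:tech}]
Root the given tree $T$ at a leaf, apply Lemma~\ref{lem:assign}, and embed $T_1$ by Lemma~\ref{lem:res}. From now on we maintain only $W_j$-extendability.

We first embed the dense children outside $T_1$ and $R$. Their parents are special, and so are already embedded. Suppose that at least $z$ of them in $h^{-1}(j)$ are still unembedded. Lemma~\ref{lem:ext}(a) permits at least $\rho\beta n/(10Q)-2\tau n\ge z$ vertices of $W_j$. By Lemma~\ref{lem:res}(a), we can embed one of these children on a permitted vertex. When fewer than $z$ remain, we embed them greedily on free vertices of $Z_j$. This is possible, and afterwards
\begin{equation}\label{eq:holes}
\text{every vertex of $V_{j'}$ has at least $z$ unused $G_\alpha$-neighbours in $Z_j$,}
\end{equation}
because $\delta|Z_j|/2-5\tau n\ge2z$.

Each remaining vertex $u\notin R$ is a sparse child. We embed it into $W_{h(u)}$ by Lemma~\ref{lem:ext}(b), after its parent. This does not affect~\eqref{eq:holes}.

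It remains to match $R$ to the unused host vertices. Say that a leaf \emph{fits} an unused vertex $v$ if the image of its parent is adjacent to $v$ in $G_\alpha\cup G$. In case (L), let $R^*=R$ and let $O$ be the set of all unused vertices. In case (H), we treat each cluster separately: let $R^*=R\cap h^{-1}(j)$ and let $O$ be the set of unused vertices in $V_j$. In both cases $|R^*|=|O|$, and $B(v)\subseteq R^*$ for all $v\in O$.

Suppose that there is no perfect matching. By Hall's theorem there are nonempty sets $X\subseteq R^*$ and $U\subseteq O$ with $|X|+|U|>|O|$ such that no leaf in $X$ fits a vertex of~$U$. By~\eqref{eq:holes} we have $|U|\le|O|-z$, and so $|X|>z$. The set $\bigcup_{v\in U}B(v)$ is disjoint from $X$, so it has fewer than $|U|$ elements. Lemma~\ref{lem:res}(b) then gives $|U|>t$.

In case (H) we have $t\ge\delta^2\rho\beta n/(160Q)\ge z$, and this contradicts Lemma~\ref{lem:res}(a). In case (L), the leaves of $X$ have at least $(z-20\tau n)/y\ge z/(2y)$ distinct parents. The images of these parents send no edge of $G$ to $U$. But
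\[
p\cdot\frac z{2y}\cdot t\ge p\cdot\frac z{2y}\cdot\frac{\delta^2\rho\tau yn}{64Qm}\ge\frac{\tau^2Dn}{m}\ge2n
\]
by~\eqref{eq:m}, which contradicts (G2). So the matching exists, and it completes the embedding.
\end{proof}

\section{Tree universality in randomly perturbed dense graphs}

\begin{prop}\label{prop:typ}
For every $\tau>0$ there is $D_0$ such that the following holds. If $D_0\le D\le n$ and $\cS$ is a family of at most $4n$ vertex sets, then $G(n,D/n)$ is a.a.s.\ a $(D,\tau,\cS)$-graph.
\end{prop}

\begin{proof}
For (G1), fix $X$ and $S$. The vertices of $S\setminus X$ lie in $N_G(X)$ independently, each with probability at least $1-e^{-p|X|}$. By Hoeffding's inequality the bound fails with probability at most $e^{-\tau^2n/2}$. There are at most $4n\exp(n\log(e\sqrt D)/\sqrt D)$ choices of $X$ and $S$.

Property (G2) fails with probability at most $3^ne^{-2n}$.

For (G3), let $s=\lfloor n/D^{10}\rfloor+1$. For a set $X$ of size $s$, the sum of the degrees from $X$ into $S$ is a sum of independent variables in $[0,2]$, with mean at most $sp|S|\le sD$. It exceeds $s(p|S|+\tau D)$ with probability at most $e^{-\tau^2Ds/6}$. There are at most $(eD^{10})^s$ sets $X$. So (G3) fails for $S$ with probability at most $e^{-\tau^2Ds/12}$, and $Ds\ge\max\{D,n/D^9\}\ge n^{1/10}$.
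\end{proof}

For trees with few leaves we use the reservoirs of~\cite{BHKMPP} directly. The following is Lemma~5 of that paper, applied to a path and combined with its Proposition~7.

\begin{lem}[\cite{BHKMPP}]\label{lem:path}
For every $\alpha>0$ there are $\eta>0$ and $D_0$ such that, for $np\ge D_0$, the graph $H=G_\alpha\cup G(n,p)$ a.a.s.\ contains a path $L$ on $\lceil\alpha n/8\rceil$ vertices with the following property. For all distinct vertices $u,v$, the set
\[
B(u,v)=\{w\in V(L)\cap N_H(u):N_L(w)\subseteq N_H(v)\}
\]
has at least $\eta n$ elements.
\end{lem}

\begin{prop}\label{prop:few}
For every $\alpha>0$ there are $\beta>0$ and $D_0$ such that, for $np\ge D_0$, the graph $H=G_\alpha\cup G(n,p)$ a.a.s.\ contains every $n$-vertex tree with at most $\beta n+1$ leaves.
\end{prop}

\begin{proof}
Choose new constants $1/D_0\ll\beta\ll1/\ell\ll\zeta\ll\eta,\alpha$. We may assume that $H$ contains a path $L$ as in Lemma~\ref{lem:path}. By (G2) we may also assume that any two disjoint sets of size $\beta n$ are joined by an edge.

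By a random choice, there is a set $Z$ of $\zeta n$ vertices outside $L$ in which every vertex has at least $\alpha|Z|/2$ neighbours. A graph in which any two disjoint sets of size $s$ are joined has a path missing at most $2s$ vertices~\cite{BKS}. So there is a path $L'$ covering all but at most $2\beta n$ of the vertices outside $L$ and~$Z$. Cut $L$ and $L'$ into segments of $\ell$ vertices. The segments cover between $(1-2\zeta)n$ and $(1-\zeta)n$ vertices.

Let $T$ be a tree with at most $\beta n+1$ leaves. At most $2\beta n$ of its vertices have degree other than two, and the other vertices induce at most $2\beta n$ paths. In these we choose disjoint, pairwise non-adjacent subpaths on $\ell+4$ vertices, called \emph{threads}, that cover all but at most $2n/\ell$ vertices of~$T$. There are more threads than segments.

Embed the forest outside the threads greedily into $Z$. Use each segment as the middle $\ell$ vertices of one thread, and attach each of its ends by a path of length three with inner vertices in~$Z$. Such paths exist because at most $6n/\ell$ vertices of $Z$ are ever used, so both endpoints have many unused neighbours in $Z$, and there is an edge between these neighbourhoods.

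At most $2\zeta n$ vertices remain unused, and we embed the remaining threads by switching. Call an inner vertex $w$ of a segment of $L$ \emph{intact} if neither $w$ nor its neighbours on $L$ have taken part in a switch. Throughout, every $B(u,v)$ contains at least $\eta n-3n/\ell-6\zeta n\ge\eta n/2$ intact vertices. Suppose that the next vertex of a thread must be adjacent to $u$. Take an unused vertex $v$ and an intact $w\in B(u,v)$. Move the occupant of $w$ to $v$, and embed the new vertex on~$w$.

We treat the last two vertices of a thread together, as in~\cite{P}. Suppose that they must be adjacent to $u$ and $u'$ respectively, and let $v$ and $v'$ be unused. Choose disjoint sets of $\beta n$ intact vertices in $B(u,v)$ and in $B(u',v')$, with no edge of $L$ between them. Some edge $ww'$ of $H$ joins these sets. Switch at both $w$ and $w'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
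Take $\beta$ from Proposition~\ref{prop:few}, and then $\tau$ and $K$ from Theorem~\ref{thm:tech}. Since $D^*\ge1$, we may replace any $\Delta<K$ by $K$ at the cost of increasing~$C$. By monotonicity we may assume that $np=CD^*$. The family $\cS$ depends only on $G_\alpha$, so by Proposition~\ref{prop:typ} the random graph is a.a.s.\ a $(CD^*,\tau,\cS)$-graph. Theorem~\ref{thm:tech} then gives all trees in $\cT(n,\Delta)$ with at least $\beta n+1$ leaves, and Proposition~\ref{prop:few} gives the others.
\end{proof}

\section{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Let $G=G(n,p)$ and $D=np\le D^*/C$. For $1\le g\le n$ put $\Lambda=\max\{6D,10\log(en/g)\}$. A given set of $s\ge g$ vertices meets more than $\Lambda s$ edges of $G$ with probability at most $2^{-\Lambda s}\le(en/g)^{-6s}$. There are at most $(en/g)^s$ such sets. So a.a.s.\ every set of $s\ge g$ vertices meets at most $\Lambda s$ edges.

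Suppose that $g$ disjoint complete $x$-ary trees of depth $j$ are embedded in $G_\alpha\cup G$. Call one of their leaves \emph{stray} if the path to its root uses an edge outside $G_\alpha$. The $gx^i$ vertices of depth $i$ meet at most $\Lambda gx^i$ edges of $G$, and an edge to a child accounts for $x^{j-i-1}$ leaves. Hence
\begin{equation}\label{eq:stray}
\text{at most a $\Lambda j/x$ fraction of the $gx^j$ leaves are stray.}
\end{equation}

\emph{Case 1: $\Delta\le e^{\sqrt{\log n}}$.} Let $G_\alpha$ be complete bipartite, with smaller class $A$ of size $\lceil\alpha n\rceil$, and put $\gamma=1/2-\alpha$. A Hamilton path needs at least $\gamma n$ edges of $G$. If $\Delta$ is bounded in terms of $\alpha$ and $C$ is large, then a.a.s.\ $G$ has fewer edges than this. So we may assume that $\Delta$ is large in terms of~$\alpha$. Put
\[
j=\lfloor\tfrac12\log\Delta\rfloor,\qquad a=\lfloor\Delta/3\rfloor,\qquad b=\lfloor a^{j/(j+1)}\rfloor\ge\Delta/30 .
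\]
Form a \emph{gadget} by identifying the roots of a complete $a$-ary tree of depth $j$ and a complete $b$-ary tree of depth $j+1$. Its number of vertices $N$ satisfies $N\le\Delta^j\le\sqrt n$. As $b^{j+1}/a^j\to1$ when $\Delta\to\infty$, each of the two trees has at least $(1/2-\gamma/4)N$ leaves. Let $T$ consist of $g=\lfloor n/N\rfloor$ gadgets, together with a path through their roots and the remaining vertices. Then $T\in\cT(n,\Delta)$.

Here $\Lambda\le\max\{6D,10\log^2\Delta\}$. By~\eqref{eq:stray}, any embedding of $T$ has at most $30\Lambda n\log\Delta/\Delta\le\gamma n/4$ stray leaves. In each gadget, the non-stray leaves of the two trees lie on opposite sides of $G_\alpha$. Thus $|A|\ge(1/2-\gamma/4)gN-\gamma n/4>\lceil\alpha n\rceil$, a contradiction.

\emph{Case 2: $\Delta>e^{\sqrt{\log n}}$.} For fixed $k$ this bound is due to Joos and Kim~\cite{JK}. Let $G_\alpha$ consist of two disjoint cliques whose sizes differ by at most one. As $D^*\ge\sqrt\Delta/3$, we have $\Lambda\le6D^*/C$.

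If $n^{1/(k+1)}\ge\Delta^{k+1}/n$, let $g=1$ and $j=k+1$. Otherwise let $j=k$, and let $g$ be an odd integer in $[2n/\Delta^k,4n/\Delta^k]$. Put $x=\lfloor(n/g)^{1/j}\rfloor-1$. In both cases $x+2\le\Delta$ and $x/(gj)\ge D^*/20$. A complete $x$-ary tree of depth $j$ has at most $(x+1)^j\le n/g$ vertices. Let $T$ consist of $g$ such trees, together with a path through their roots and the remaining vertices.

We have $gx^j\ge(1-2j/x)n$, and $gj/x\to0$, so $n-gx^j=o(x^j)$. In any embedding of $T$, one clique contains at least $(g+1)/2$ of the roots. So the number of stray leaves is at least $(g+1)x^j/2-\lceil n/2\rceil\ge x^j/3$. By~\eqref{eq:stray} it is at most $\Lambda gjx^j/x\le120x^j/C$. This is a contradiction for large~$C$.
\end{proof}

\section{Concluding remarks}

The two ranges in the definition of $D^*$ reflect different obstructions. For large $\Delta$, the difficulty is to divide a shallow tree between the components of $G_\alpha$. For small $\Delta$, it is to move most of the leaves to the larger side of an unbalanced bipartite graph.

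Our constant $C$ comes from the regularity lemma, and we have not tried to optimise its dependence on~$\alpha$. For fixed $\alpha<1/2$, Theorem~\ref{thm:main} shows that the best constant $D(\alpha,\Delta)$ has order $\Delta/\log\Delta$. It would be interesting to know whether $D(\alpha,\Delta)\log\Delta/\Delta$ converges as $\Delta\to\infty$, and how it behaves as $\alpha$ approaches $1/2$.

\end{document}
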